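# Invariant maximal dissipative extensions without fixed point theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makarov and Tsekanovskiĭ proved that a symmetric operator with finite deficiency indices, invariant under a cyclic or one-parameter group of affine maps, has an invariant maximal dissipative extension. We give a one-page proof whose only tools are a common eigenvector and a dimension count. The proof also yields their alternative for deficiency indices $(1,1)$. With one more lemma, it extends the theorem to every subgroup of the $ax+b$ group.

## 1. Introduction

Let $G$ be a group of maps $g(x)=a_gx+b_g$, with $a_g>0$ and $b_g\in\mathbb R$. Let $g\mapsto U_g$ be a unitary representation of $G$ on a complex Hilbert space $\mathcal H$. An operator $A$ is *$G$-invariant* if

$$U_g\operatorname{Dom}A=\operatorname{Dom}A,\qquad U_gAU_g^*=a_gA+b_g\qquad(g\in G).\tag{1}$$

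It is *dissipative* if $\operatorname{Im}(Af,f)\ge0$ on its domain. It is *maximal dissipative* if, in addition, it has no proper dissipative extension.

Throughout, $S$ is a closed, densely defined, $G$-invariant symmetric operator whose deficiency spaces $N_\pm=\ker(S^*\mp i)$ have finite dimensions $n_\pm$. These dimensions need not be equal.

**Theorem 1.** *If $G$ is commutative, then $S$ has a $G$-invariant maximal dissipative extension $A\subset S^*$.*

This contains the main existence theorem of Makarov and Tsekanovskiĭ [MT, Theorem 5.4], in which $G$ is cyclic or a continuous one-parameter group.

### Previous work

The proof in [MT] has five stages:

1. Parametrize all maximal dissipative extensions by contractions $N_+\to N_-$.
2. Derive a linear-fractional formula for the action of $G$ on these contractions, and prove that its denominator is invertible.
3. Deduce that the action is jointly continuous.
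4. Apply Schauder's fixed point theorem to a cyclic subgroup.
5. Pass to a one-parameter group by compactness and rational approximation.

The other known approach uses the indefinite form on $\operatorname{Dom}S^*/\operatorname{Dom}S$, following Phillips [P1]. There the problem reduces to Naimark's theorem that commuting unitaries in a Pontryagin space have a common invariant maximal nonnegative subspace [N1]. Sasvári [S] gave a short proof of that theorem, and Naimark also treated connected solvable groups [N2].

For translation groups, the extension problem goes back to Jørgensen and Muhly [J, JM], and the announcement [J] already refers to Phillips and Naimark. For scaling groups, Krainer [K] analyses the same quotient through the generator of the action and its canonical form.

### What is new

We use the same quotient, but replace the fixed point theorem, Naimark's theorem and the canonical form by one extremal choice. None of the five stages above is needed. All commutative groups are treated at once, with no continuity assumption, generator or spectral decomposition.

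The idea of enlarging a nonnegative and a nonpositive invariant subspace together is due to Phillips [P2]. The linear-algebra conclusion of Step 2 below belongs to the Phillips–Naimark theory and is not claimed as a new result. The contribution is the short, complete proof of Theorem 1 in Section 2.

Sections 3 and 4 are supplements, and Theorem 1 does not depend on them. Section 3 recovers the $(1,1)$ alternative of [MT], whose original proof uses invariance of domain. Section 4 removes commutativity, a result that is new to my knowledge.

## 2. Proof of Theorem 1

Inner products are linear in the first argument. Recall that commuting linear maps on a nonzero finite-dimensional complex space have a common eigenvector. Indeed, on a nonzero invariant subspace of least dimension each map is scalar, because its eigenspaces are invariant.

### Step 1. The boundary form

This step is standard, and we include the details. Since $S$ is closed and $\|(S+i)f\|^2=\|Sf\|^2+\|f\|^2$, the range of $S+i$ is closed. Hence

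$$\mathcal H=\operatorname{Ran}(S+i)\oplus N_+.\tag{2}$$

For $f\in\operatorname{Dom}S^*$ we can therefore write, uniquely, $(S^*+i)f=(S+i)f_0+2if_+$ with $f_0\in\operatorname{Dom}S$ and $f_+\in N_+$. Equivalently, $f=f_0+f_++f_-$ with $f_-\in N_-$. This identifies

$$B=\operatorname{Dom}S^*/\operatorname{Dom}S$$

with $N_+\oplus N_-$. Substitution gives

$$[f,u]:=\frac{(S^*f,u)-(f,S^*u)}{2i}=(f_+,u_+)-(f_-,u_-).\tag{3}$$

This is a nondegenerate Hermitian form on $B$, and $[f,f]=\operatorname{Im}(S^*f,f)$. Signs and orthogonality in $B$ will always refer to this form.

Taking adjoints in (1) shows that $S^*$ is $G$-invariant, so

$$S^*U_g=a_g^{-1}U_g(S^*-b_g).\tag{4}$$

Thus $[U_gf,U_gu]=a_g^{-1}[f,u]$. The operators $\sqrt{a_g}\,U_g$ therefore induce a representation $W_g$ of $G$ on $B$ that preserves the form.

### Step 2. A maximal pair

Call a pair $(P,Q)$ of $W$-invariant subspaces of $B$ *admissible* if $P$ is nonnegative, $Q$ is nonpositive, and $P\perp Q$. The pair $(0,0)$ is admissible. Choose an admissible pair with $\dim P+\dim Q$ as large as possible. Then

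$$X=(P+Q)^\perp\qquad\text{and}\qquad Y=P\cap Q$$

are invariant, and $Y\subset X$. We claim that $X=Y$.

Otherwise the $W_g$ have a common eigenvector in $X/Y$. That is, some $v\in X\setminus Y$ satisfies $W_gv\in\mathbb Cv+Y$ for all $g$.

- If $[v,v]\ge0$, then $(P+\mathbb Cv,\,Q)$ is admissible, so $v\in P$.
- If $[v,v]\le0$, then $(P,\,Q+\mathbb Cv)$ is admissible, so $v\in Q$.

In either case $v\in P+Q$. Since $v\perp P+Q$, we get $[v,v]=0$. So both cases apply and $v\in Y$, a contradiction.

It follows that

$$\dim P+\dim Q=\dim(P+Q)+\dim(P+Q)^\perp=n_++n_-.$$

By (3), the coordinate projections $P\to N_+$ and $Q\to N_-$ are injective. By the dimension count, both are bijective.

### Step 3. The extension

Let $A$ be the restriction of $S^*$ to the preimage of $P$ in $\operatorname{Dom}S^*$. Then $A$ extends $S$. It is dissipative because $P$ is nonnegative, and it is $G$-invariant because $P$ and $S^*$ are invariant.

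For every $f_+\in N_+$, Step 2 gives $f_-\in N_-$ with $f_++f_-\in\operatorname{Dom}A$, and $(A+i)(f_++f_-)=2if_+$. So the range of $A+i$ contains both summands in (2), and $A+i$ is onto.

If $A'\supset A$ is dissipative, then $A'+i$ is injective and extends the surjective map $A+i$. Hence $A'=A$. $\blacksquare$

## 3. The alternative for indices $(1,1)$

The next statement contains [MT, Theorem 6.5 and Remark 6.6].

**Corollary 2.** *Let $G$ be commutative and $n_+=n_-=1$. Suppose that $S$ has no $G$-invariant self-adjoint extension.*

*(a) The operator $S$ has exactly one $G$-invariant maximal dissipative extension.*

*(b) If $G=\{g_t\}_{t\in\mathbb R}$ is a continuous one-parameter group and $U$ is strongly continuous, then there is $\tau>0$ such that every maximal dissipative extension of $S$ is invariant under $\{g_{n\tau}:n\in\mathbb Z\}$.*

*Proof.* Let $A$ be any dissipative extension of $S$. The Hermitian form $\frac1{2i}\big((Af,u)-(f,Au)\big)$ is nonnegative and vanishes when $f=u\in\operatorname{Dom}S$. By Cauchy–Schwarz, $(Af,u)=(f,Su)$ for all $f\in\operatorname{Dom}A$ and $u\in\operatorname{Dom}S$. Thus $A\subset S^*$.

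The maximal dissipative extensions therefore correspond to the nonnegative lines $L\subset B$. By (3), taking the adjoint replaces $L$ by $L^\perp$. So the self-adjoint extensions correspond to the lines on which the form vanishes.

By hypothesis, the form vanishes on neither of the invariant lines $P,Q$ from Step 2. Hence they are spanned by orthogonal vectors $p,q$ with $[p,p]=1$ and $[q,q]=-1$. We have $W_gp=\alpha(g)p$ and $W_gq=\beta(g)q$ for unimodular characters $\alpha,\beta$ of $G$.

The nonnegative lines are $L_z=\mathbb C(p+zq)$ with $|z|\le1$, and

$$W_gL_z=L_{\omega(g)z},\qquad \omega=\beta/\alpha.$$

The line $L_1$ is not invariant, so $\omega\not\equiv1$. Thus only $L_0$ is invariant, which proves (a).

For (b), equations (3) and (4) give

$$2i\,[W_gf,u]=a_g^{-1/2}\big(U_g(S^*-b_g)f,u\big)-a_g^{1/2}(U_gf,S^*u).\tag{5}$$

So $\alpha(g_t)=[W_{g_t}p,p]$ and $\beta(g_t)=-[W_{g_t}q,q]$ are continuous in $t$. Therefore $\omega(g_t)=e^{i\nu t}$ for some real $\nu\ne0$. Take $\tau=2\pi/|\nu|$. $\blacksquare$

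## 4. Arbitrary subgroups of the affine group

For noncommutative $G$, we read the product in $U_gU_h=U_{gh}$ as $gh=h\circ g$. This is the order dictated by (1).

**Theorem 3.** *Theorem 1 holds for every subgroup $G$ of the orientation-preserving affine group, with no continuity assumption on $U$.*

Solvability of $G$ is not enough to run Step 2. For example, $\operatorname{diag}(2,\frac12)$ and the coordinate swap preserve the form $\operatorname{Re}(x_1\bar x_2)$ on $\mathbb C^2$. They generate a solvable group with no invariant line. The following lemma, which replaces the common eigenvector, has an additional spectral hypothesis.

**Lemma 4.** *Let $W$ be a representation of a group $G$ on a finite-dimensional complex space $E\ne0$, preserving a Hermitian form. Let $K$ be a commutative subgroup containing all commutators of $G$. Suppose that all eigenvalues of $W_c$, for $c\in K$, have modulus one. Then $E$ has a nonzero invariant subspace on which the form is semidefinite.*

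*Proof.* Consider all nonzero joint eigenspaces

$$F=\{x\in E: W_hx=\chi(h)x\ \text{ for all }h\in H\}$$

of subgroups $H$ with $K\subset H\subset G$. There is at least one, since $K$ is commutative. Choose $H$ and $\chi$ with $\dim F$ least, and fix $0\ne v\in F$.

We claim that each $W_gv$ is orthogonal or proportional to $v$. Suppose that $[W_gv,v]\ne0$. For $h\in H$, write $hg=ghc$ with $c=h^{-1}g^{-1}hg\in K$. Then

$$W_hW_gx=\chi(h)\chi(c)\,W_gx\qquad(x\in F),\tag{6}$$

and so

$$[W_gv,v]=[W_hW_gv,W_hv]=|\chi(h)|^2\chi(c)\,[W_gv,v].$$

Thus $\chi(c)>0$. Since $|\chi(c)|=1$, we get $\chi(c)=1$. This holds for every $h\in H$, so (6) gives $W_gF\subset F$.

An eigenspace of $W_g|_F$ is a joint eigenspace of the group generated by $H$ and $g$. By minimality it equals $F$. Hence $W_gv\in\mathbb Cv$, proving the claim.

Since $W$ preserves the form, any two of the lines $\mathbb CW_gv$ are equal or orthogonal. Also $[W_gv,W_gv]=[v,v]$ for all $g$. The span of these lines is therefore invariant and semidefinite. $\blacksquare$

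*Proof of Theorem 3.* Let $K$ be the subgroup of translations in $G$. It is commutative and contains all commutators.

Formula (5) holds for any $G$ and any finite indices. For $c\in K$ we have $a_{c^n}=1$ and $b_{c^n}=nb_c$, so it gives

$$[W_c^{\,n}x,y]=O(|n|)\qquad(n\to\pm\infty;\ x,y\in B).$$

If $W_cx=\lambda x$ with $x\ne0$, choose $y$ with $[x,y]\neq0$. Then $|\lambda|^n=O(|n|)$ in both directions, so $|\lambda|=1$.

In Section 2, commutativity was used only to prove $X=Y$. Suppose that $X\ne Y$. The form descends to $X/Y$ because $Y\perp X$, and eigenvalues on $X/Y$ are also eigenvalues on $B$. Lemma 4 therefore gives an invariant semidefinite subspace $M$ with $Y\subsetneq M\subset X$.

If $M$ is nonnegative, then $(P+M,Q)$ is admissible, so $M\subset P$. If $M$ is nonpositive, then likewise $M\subset Q$. In either case $M\subset(P+Q)\cap(P+Q)^\perp$, so the form vanishes on $M$. Both cases then apply and $M\subset Y$, a contradiction. The rest of Section 2 is unchanged. $\blacksquare$
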